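\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Gravitational and electromagnetic quasinormal modes of the magnetically and tidally deformed black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the quasinormal frequencies of the coupled gravitational and electromagnetic perturbations of a black hole in an external magnetic field $B$, to order $B^2$, for any multipole, overtone and subextremal spin. We show that the field shifts a mode of frequency $\omega$ and azimuthal number $m$ as an electric charge $Q=mBM/\omega$ would, so that no separation of variables is needed. For a nonrotating black hole the result is the Regge-Wheeler spectrum with an effective squared mass $m^2B^2/3$ for gravitational modes and $5m^2B^2/3$ for electromagnetic ones, in place of the known scalar value $m^2B^2$. The magnetic shift is the same for axial and polar modes. The tidal field of the Preston-Poisson space-time adds a second term to the mass and changes the angular eigenvalue, and we give both in closed form.
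\end{abstract}

\maketitle

\section{Introduction}

The matter around a black hole exposes it to magnetic and tidal fields, and both alter its ringdown. The simplest model containing the two effects is the Preston-Poisson space-time \cite{PP}, with mass $M$, magnetic field $B$ and tidal parameter $\mathcal E$. Konoplya and Liu \cite{KL} estimated the quasinormal modes of a test scalar field in this space-time. They set $B=0$ and replaced the tidal terms by their values at the peak of the potential. The gravitational spectrum was left open, because its equations do not separate.

The tidal problem has advanced since then. Cardoso and Foschi \cite{CF} found the shifts of the light ring. Giataganas, Kehagias and Riotto \cite{GKR} derived the gravitational perturbation equations for $B=0$ and $\ell=2,3$, evaluated the first-order shifts by contour integration, and showed that the axial and polar shifts agree for these multipoles.

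Less is known about the magnetic problem. In the Ernst and Ernst-Wild solutions \cite{Ernst} a test scalar field acquires the effective mass $|m|B$ \cite{KF,BCP}. Recent work \cite{recent}, including the ringdown template of \cite{TR}, also deals with scalar fields. A gravitational wave behaves differently: the background field converts it into an electromagnetic wave and back, and this contributes at the same order $B^2$ as the deformation of the metric. To our knowledge the coupled spectrum has not been calculated, even without rotation.

We calculate it here. The main step is to show that the shift caused by the magnetic field is fixed by the shift caused by a small electric charge. The latter is known for any spin \cite{Mark}, and without rotation it can be reduced to a single term in the potential. We use the known construction of magnetic backgrounds by a twisted Kaluza-Klein reduction \cite{KK}. That construction produces a dilaton, which has to be removed. For charged black holes, Brito and Pacilio \cite{BP} had observed that the dilaton affects the gravitational modes only weakly and the electromagnetic ones more strongly.

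Sections II and III describe the backgrounds and define the frequency shifts. Section IV relates the magnetic and electric shifts. Sections V and VI give the magnetic and tidal terms for a nonrotating black hole. In Sec.~VII we assemble the spectrum and compare it with published results, and Sec.~VIII lists what remains open.

\section{Magnetized black holes and the Preston-Poisson metric}

Let $g_0$ be the Kerr metric with mass $M$ and spin $|a|<M$ in Boyer-Lindquist coordinates. Take the Killing vector
\begin{equation}
K=B\,\partial_\phi+b\,\partial_t ,
\end{equation}
and write $K^\flat=g_0(K,\cdot)$ and $K^2=g_0(K,K)$. The fields
\begin{equation}\label{bg}
g=\left(1+\tfrac12K^2\right)g_0-K^\flat\otimes K^\flat,\qquad \bar A=\tfrac12K^\flat
\end{equation}
solve the Einstein-Maxwell equations through second order in $K$, as will be seen in Sec.~IV\,A. For $b=0$ they are the expansion of the Ernst-Wild solution, which carries the Wald charge $2aMB$ \cite{Wald}. The choice $b=2aB$ gives a neutral black hole. The horizon of $g$ has the same area, surface gravity and angular velocity $\Omega_H$ as that of $g_0$. This fixes the meaning of $M$, $a$ and $t$.

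For $a=b=0$, Eq.~(\ref{bg}) is the Ernst solution to order $B^2$, which is the member $\mathcal E=B^2/2$ of the Preston-Poisson family \cite{PP}. The Preston-Poisson metric is linear in $\mathcal E$. Its general member is therefore (\ref{bg}) plus a vacuum quadrupolar tide of strength
\begin{equation}
\eta=\mathcal E-\tfrac12B^2 .
\end{equation}
In the Regge-Wheeler gauge, with $f=1-2M/r$ and $P_2=P_2(\cos\theta)$, this tide is
\begin{equation}\label{tide}
\delta g=P_2\left[H\left(f\,dt^2+f^{-1}dr^2\right)+G\,r^2d\Omega^2\right],\qquad
H=2\eta r^2f,\qquad G=2\eta(r^2-2M^2).
\end{equation}

\section{Frequency shifts}

These backgrounds apply only for $r\ll|B|^{-1},|\eta|^{-1/2}$, so we define the modes perturbatively, as in \cite{GKR}. A mode is proportional to $e^{-i\omega t+im\phi}$. At each order it is ingoing at the horizon and behaves at large $r$ as $e^{i\omega r}$ times powers and logarithms of $r$.

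The shifts follow from the usual solvability condition \cite{Leung,Mark,GKR}. Every quadratic expression below is evaluated on a mode and on its partner, obtained by $(t,\phi)\to(-t,-\phi)$. It is then integrated over the sphere and along a contour in the complex $r$ plane which comes from $r_++i\infty$, encircles the horizon radius $r_+$ and returns. For $\mathrm{Re}\,\omega>0$ the integrands decay exponentially at both ends, so total derivatives integrate to zero. We write $\simeq$ for equality under this integral. A term $\delta L$ added to the quadratic Lagrangian $L_0$ gives
\begin{equation}\label{shift}
\delta\omega=-\int\delta L\Big/\int\partial_\omega L_0 .
\end{equation}
Gauge transformations which grow as powers of $r$ do not change the result.

We make the assumptions of nondegenerate perturbation theory. The unperturbed frequency $\omega_0$ is simple in each parity sector, and no other mode of spin $0$, $1$ or $2$ with the same $m$ shares it. Also $\mathrm{Re}\,\omega_0>0$ and $\mathrm{Re}\,\omega_0\ne m\Omega_H$. The two polarizations with frequency $\omega_0$ have opposite parity under $(\theta,\phi)\to(\pi-\theta,\phi+\pi)$. This is a symmetry of all our backgrounds, so they do not mix.

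We call a mode gravitational ($s=2$) or electromagnetic ($s=1$) according to its limit at $K=0$, and use $s=0$ for a test scalar field. Terms linear in $K$ only couple different spins and give no shift. Hence $\delta\omega$ is a quadratic form in $K$ plus a term linear in $\eta$, and the two parts can be found separately.

\section{Reduction to a charged black hole}

In this section $\eta=0$ and the spin $a$ is arbitrary. We shall show that
\begin{equation}\label{univ}
\delta\omega=\Gamma\,(mB-b\omega_0)^2,
\end{equation}
where $\Gamma$ depends on the unperturbed mode but not on $B$ or $b$. To do so we embed Einstein-Maxwell theory in the family
\begin{equation}\label{EMD}
L=R-2(\nabla\Phi)^2-e^{-2\alpha\Phi}F_{ab}F^{ab}.
\end{equation}
At $\alpha=0$ the dilaton $\Phi$ decouples. We first prove (\ref{univ}) for $\alpha=\sqrt3$, and then show that the $\alpha$-dependent part of the shift has the same form.

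\subsection{The Kaluza-Klein coupling}

For $\alpha=\sqrt3$, the equations of (\ref{EMD}) are the five-dimensional vacuum equations for the $y$-independent metric
\begin{equation}
ds_5^2=e^{-4\Phi/\sqrt3}(dy+2A)^2+e^{2\Phi/\sqrt3}g .
\end{equation}
Following \cite{KK}, take the Kerr string $g_0+dy^2$ with coordinates $(t',r,\theta,\phi',y)$, and put $t'=t+by$, $\phi'=\phi+By$. With $\Lambda=1+K^2$,
\begin{equation}
ds_5^2=\Lambda\left(dy+K^\flat/\Lambda\right)^2+g_0-K^\flat\otimes K^\flat/\Lambda .
\end{equation}
This gives the exact four-dimensional solution
\begin{equation}\label{exact}
g=\Lambda^{1/2}\left(g_0-\frac{K^\flat\otimes K^\flat}{\Lambda}\right),\qquad
\bar A=\frac{K^\flat}{2\Lambda},\qquad e^{-4\bar\Phi/\sqrt3}=\Lambda .
\end{equation}
Its expansion is (\ref{bg}) together with
\begin{equation}
\bar\Phi=-\tfrac14\alpha K^2 .
\end{equation}
The dilaton enters the Maxwell equations at order $K^3$ and the Einstein equations at order $K^4$. Its own equation is $\Box\bar\Phi=-\frac12\alpha\bar F^2$, where $\bar F_{ab}=\nabla_aK_b$ and $\Box K^2=2\bar F^2$. These fields therefore solve the equations through order $K^2$ for every $\alpha$, including $\alpha=0$.

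A perturbation of the string proportional to $e^{-i\omega t'+im\phi'+iky}$ is independent of $y$ in the new coordinates exactly when
\begin{equation}\label{k}
k=b\omega-mB .
\end{equation}
The modes of (\ref{exact}) are thus the modes of the string with this wave number. The map between the two is algebraic, regular at the horizon and of power growth at each order in $K$, so it preserves the boundary conditions.

At $k=0$ the perturbations of the string are decoupled fields of spin $2$, $1$ and $0$, and the terms linear in $k$ couple different spins. Each frequency therefore has an expansion $\omega_0+\Gamma k^2+\dots$, in which $\Gamma$ is a property of the untwisted string. Inserting (\ref{k}) proves (\ref{univ}) for $\alpha=\sqrt3$.

\subsection{Gravitational modes}

Let $h$, $F=dA$ and $\chi$ now denote the perturbations of the metric, the Maxwell field and the dilaton. For a gravitational mode, $h=O(1)$ and $F=O(K)$. The sources of $\chi$ have the forms $\bar FF$, $\bar F\bar Fh$ and $\nabla(h\nabla\bar\Phi)$, so $\chi=O(K^2)$.

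The $\alpha$-dependent terms in the linearized Maxwell equations come from $\chi\bar F$, $\bar\Phi F$, $\bar\Phi\bar Fh$ and higher corrections to the background. All are $O(K^3)$ or smaller. Those in the linearized Einstein equations, such as $\nabla\bar\Phi\nabla\chi$, $\chi\bar F\bar F$ and $\bar\Phi\bar FF$, are $O(K^4)$. Through order $K^2$ the equations for $h$ and $F$ do not depend on $\alpha$. Equation (\ref{univ}) therefore holds for the gravitational modes of Einstein-Maxwell theory.

\subsection{Electromagnetic modes}

Here $F=O(1)$, while $h$ and $\chi$ are $O(K)$. The field $h$ is independent of $\alpha$ at this order, but the dilaton does contribute. The terms of the quadratic Lagrangian which involve the dilaton at order $K^2$ are
\begin{equation}
L_\alpha=-2(\nabla\chi)^2+4\alpha\chi\bar F^{ab}F_{ab}-\tfrac12\alpha^2K^2F^2 .
\end{equation}
They give $\Box\chi=-\alpha\bar F^{ab}F_{ab}$. Put the unperturbed mode in the Lorenz gauge. This is possible because $\omega_0$ is not a scalar quasinormal frequency. Then $\Box A_a=0$ and $\Box K_a=0$, so $u=K^aA_a$ satisfies $\Box u=\bar F^{ab}F_{ab}$. For the same reason the solution is unique, $\chi=-\alpha u$, and
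\begin{equation}
L_\alpha\simeq\alpha^2\left[2(\nabla u)^2-\tfrac12K^2F^2\right].
\end{equation}
Now $i_KF=\mathcal L_KA-du$, and $\mathcal L_KA$ is divergence free. Hence $(\nabla u)^2\simeq(i_KF)^2-(\mathcal L_KA)^2$, which gives
\begin{equation}\label{La}
L_\alpha\simeq2\alpha^2\left[T_{ab}K^aK^b-(mB-b\omega_0)^2A_aA^a\right],\qquad
T_{ab}=F_{ac}F_b{}^c-\tfrac14g_{0ab}F^2 .
\end{equation}
The second term has the form (\ref{univ}). To treat the first, introduce the complex Killing vector
\begin{equation}
K_0=m\,\partial_t+\omega_0\,\partial_\phi ,
\end{equation}
whose Lie derivative annihilates both the mode and its partner. We claim that for every constant combination $K'$ of $\partial_t$ and $\partial_\phi$,
\begin{equation}\label{kernel}
T_{ab}K'^aK_0^b\simeq0 .
\end{equation}

The stress tensor pairs fields of opposite duality. It is the sum of $P_{ac}N_b{}^c$, where $P$ is the self-dual part of the mode and $N$ the anti-self-dual part of its partner, and of a term with the dualities exchanged. It suffices to treat the first term. Both $P$ and $N$ are closed and have nonzero frequency. They therefore have $K_0$-invariant potentials, proportional to $i_{\partial_t}P$ and $i_{\partial_t}N$. We may thus write
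\begin{equation}
P=dC,\qquad i_{K_0}N=dn .
\end{equation}
Let $S$ be the self-dual part of $dK'^\flat$. It is closed, because $K'$ is a Killing vector of a vacuum metric, and it is invariant under $\partial_t$ and $\partial_\phi$. It follows that $i_{K_0}S$ is closed and that $S(\partial_t,\partial_\phi)$ is constant. This constant vanishes on the axis, so $i_{K_0}S=de$ for a function $e(r,\theta)$.

Since $\nabla^cP_{ac}=0$, an integration by parts gives
\begin{equation}
K'^aP_{ac}K_0^bN_b{}^c=K'^aP_{ac}\nabla^cn\simeq n\,P^{ac}\nabla_aK'_c .
\end{equation}
Multiplied by the volume form, the last expression is a constant times $n\,P\wedge S$. Two-forms of opposite duality have zero wedge product, so $P\wedge N=N\wedge S=0$. Consequently
\begin{equation}
d(nS+eN)=i_{K_0}(N\wedge S)=0,\qquad
n\,P\wedge S=d\left[C\wedge(nS+eN)\right].
\end{equation}
The three-form in brackets is independent of $t$ and $\phi$, so the integral vanishes. This proves (\ref{kernel}).

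Finally, $K=(b-mB/\omega_0)\partial_t+(B/\omega_0)K_0$. By (\ref{kernel}),
\begin{equation}
T_{ab}K^aK^b\simeq(mB-b\omega_0)^2\,T_{tt}/\omega_0^2 .
\end{equation}
The whole of (\ref{La}) is thus proportional to $(mB-b\omega_0)^2$. Subtracting its contribution at $\alpha^2=3$ from the result of Sec.~IV\,A proves (\ref{univ}) for the electromagnetic modes of Einstein-Maxwell theory.

\subsection{The case $B=0$ and the value of $\Gamma$}

For $K=b\,\partial_t$ the fields (\ref{bg}) are stationary, axisymmetric and asymptotically flat. The Maxwell field is the Kerr-Newman one with $Q^2=b^2M^2$. The metric can then differ from the Kerr-Newman metric only by a regular stationary vacuum perturbation. By Carter's theorem \cite{Carter}, such a perturbation only changes the mass and angular momentum.

The components $g_{tt}$ and $g_{t\phi}$ are those of $g_0$ multiplied by $1-\frac12b^2g_{0tt}$, and the spatial metric tends to $1-b^2/2$ times the flat one. The normalized time and radius are therefore $\tilde t=(1+b^2/4)t$ and $\tilde r=(1-b^2/4)r$, asymptotically. The $1/\tilde r$ terms give
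\begin{equation}\label{KNpar}
\tilde M=(1+b^2/4)M,\qquad \tilde J=aM .
\end{equation}

Let $W(j,q^2)$ be the Kerr-Newman frequency times the mass, as a function of $j=\tilde J/\tilde M^2$ and $q=Q/\tilde M$. The frequency conjugate to $t$ is $1+b^2/4$ times the one conjugate to $\tilde t$. Thus $M\omega=W\big((1-b^2/2)a/M,\;b^2\big)$. Comparison with (\ref{univ}) determines $\Gamma$, and we obtain
\begin{equation}\label{main}
\boxed{\;M\,\delta\omega=M^2(mB-b\omega_0)^2\,
\frac{\partial_{q^2}W-\frac12j\,\partial_jW}{W^2}\bigg|_{j=a/M,\ q=0}\;}
\end{equation}
\emph{Equation (\ref{main}) gives the shift of each gravitational and electromagnetic mode of the magnetized Kerr black hole, for either parity and any subextremal spin.} The Ernst-Wild case is $b=0$, where the effective charge is $mBM/\omega_0$. The derivative $\partial_{q^2}W$ is the coefficient computed in \cite{Mark}, and the other quantities belong to the Kerr spectrum.

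\section{The effective mass of a nonrotating black hole}

For $a=0$, the unperturbed scalar, electromagnetic and axial gravitational modes obey
\begin{equation}\label{RW}
\psi''+(\omega^2-fU)\psi=0,\qquad
U=\frac{\lambda}{r^2}+\frac{2M(1-s^2)}{r^3},\qquad\lambda=\ell(\ell+1).
\end{equation}
A prime denotes $d/dr_*=f\,d/dr$. A change $\delta U$ gives
\begin{equation}
\delta\omega=\frac{\langle\delta U\rangle}{2\omega},\qquad
\langle X\rangle=\int X\psi^2dr\Big/\int\psi^2dr_* .
\end{equation}

We need three of the recurrence relations for these averages \cite{Kimura}. Put $V=fU$. For any $\beta(r)$, the derivative of $\beta[\psi'^2+(\omega^2-V)\psi^2]-\beta'\psi\psi'+\frac12\beta''\psi^2$ is $[\frac12\beta'''+2\beta'(\omega^2-V)-\beta V']\psi^2$. Taking $\beta=1$ (for $s=1$), $\beta=r$ and $\beta=r^3$, we find
\begin{gather}
\left\langle \frac1{r^3}-\frac{3M}{r^4}\right\rangle=0\qquad(s=1),\label{R0}\\
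\left\langle\omega^2-\frac{(\lambda+s^2)M}{r^3}+\frac{(4s^2-1)M^2}{r^4}\right\rangle=0,\label{R1}\\
\left\langle\omega^2r^2+\frac{(\lambda+s^2-1)M}{r}-\frac{4\lambda-3}{6}-\frac{(4s^2-1)M^2}{3r^2}\right\rangle=0 .\label{R3}
\end{gather}

By (\ref{KNpar}), the background with $K=b\,\partial_t$ is the Reissner-Nordstr\"om black hole with horizons $r_+=2M$ and $r_-=b^2M/2$. Its axial and polar spectra coincide \cite{RN}. With $Z=1-r_-/r$, the axial equations are \cite{RN}
\begin{gather}
Z(Z\Psi')'+\left[\tilde\omega^2-fZ\left(\frac\lambda{r^2}-\frac{\sigma_\pm}{r^3}+\frac{4Q^2}{r^4}\right)\right]\Psi=0,\\
\sigma_\pm=3\tilde M\pm\sqrt{9\tilde M^2+4Q^2(\lambda-2)} .
\end{gather}
The upper sign belongs to the gravitational modes and the lower sign to the electromagnetic ones.

As in \cite{param}, set $\Psi=Z^{-1/2}\psi$. Since $\tilde\omega=(1-b^2/4)\omega$, we have $\tilde\omega^2/Z^2=\omega^2-\frac12b^2f\omega^2$ to this order. The equation becomes (\ref{RW}) with
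\begin{equation}
\delta U=\frac{b^2\omega^2}{2}+r_-\left(\frac Ur-\frac1{r^3}+\frac{3M}{r^4}\right)-\frac{\delta\sigma_\pm}{r^3}+\frac{4b^2M^2}{r^4},
\end{equation}
where $\delta\sigma_+=b^2M[\frac32+\frac23(\lambda-2)]$ and $\delta\sigma_-=-\frac23b^2M(\lambda-2)$.

For $s=2$, Eq.~(\ref{R1}) gives
\begin{equation}
\langle\delta U\rangle=b^2\left\langle\frac{\omega^2}2-\frac{(\lambda+4)M}{6r^3}+\frac{5M^2}{2r^4}\right\rangle
=\frac13\,b^2\omega^2\langle1\rangle .
\end{equation}
For $s=1$, Eqs.~(\ref{R0}) and (\ref{R1}) imply $\langle\lambda M/r^3\rangle=\langle\omega^2\rangle$, and so
\begin{equation}
\langle\delta U\rangle=b^2\left\langle\frac{\omega^2}2+\frac{(7\lambda-11)M}{6r^3}+\frac{11M^2}{2r^4}\right\rangle
=\frac53\,b^2\omega^2\langle1\rangle .
\end{equation}
By (\ref{univ}) we may replace $b^2\omega^2$ by $m^2B^2$.

For a test scalar field, (\ref{bg}) gives $\sqrt{-g}\,g^{ab}=\sqrt{-g_0}\,(g_0^{ab}+K^aK^b)$. This reproduces the known squared mass $m^2B^2$.

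In summary, \emph{the modes of the Ernst black hole, of either parity, are shifted at order $B^2$ as by a squared mass $c_sm^2B^2$ in Eq.~(\ref{RW}), with}
\begin{equation}\label{cs}
c_0=1,\qquad c_1=\tfrac53,\qquad c_2=\tfrac13 .
\end{equation}

\section{The tidal field}

The tide (\ref{tide}) is the axisymmetric component of a rank-two tensor. By the Wigner-Eckart theorem its shift is proportional to $\lambda-3m^2$, as noted in \cite{GKR}. It is therefore enough to consider $m=0$.

On a static axisymmetric vacuum background, the axisymmetric scalar, axial electromagnetic and axial gravitational perturbations obey a single equation,
\begin{equation}\label{axi}
\nabla_a\left(\rho^{-2s}\nabla^au\right)=0,\qquad\rho^2=g_{\phi\phi}.
\end{equation}
Here $u$ is the scalar field for $s=0$ and $A_\phi$ for $s=1$. For $s=2$ it is the twist potential of $\partial_\phi$, and (\ref{axi}) is the linearized twist equation of the Killing reduction \cite{Geroch}. With the tide included, the Lagrangian density of (\ref{axi}) is
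\begin{equation}
r^{2-2s}\sin^{1-2s}\!\theta\left\{\frac{\omega^2u^2}{f}\left[1+(w+2H)P_2\right]-f(\partial_ru)^2(1+wP_2)-\frac{(\partial_\theta u)^2}{r^2}(1-sGP_2)\right\},
\end{equation}
where $w=(1-s)G-H$.

The unperturbed mode is $u=r^{s-1}\psi(r)\Theta(\theta)$, where $\psi$ obeys (\ref{RW}) and $\Theta\propto\sin^s\!\theta\,P_\ell^s(\cos\theta)$. The angular eigenvalue is $\lambda_s=\lambda-s(s-1)$. Using the measure $\sin^{1-2s}\!\theta\,d\theta$ and the normalization $\int\Theta^2=1$, we have
\begin{equation}
p\equiv\int\Theta^2P_2=\frac{\lambda-3s^2}{4\lambda-3},\qquad
\int(\partial_\theta\Theta)^2P_2=(\lambda_s-3+2s)p+s .
\end{equation}
The second integral follows from the first by parts.

We integrate the term with $(\partial_ru)^2$ by parts as well, and use the radial equation. The perturbation of the action then takes the form $-\int\delta U\,\psi^2dr$, with
\begin{equation}
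\delta U=-\frac{2p\,\omega^2H}{f}-\frac{p\lambda_sw}{r^2}
+\frac p2\,r^{2s-2}\partial_r\!\left(r^{2-2s}f\,\partial_rw\right)
-s\left[(\lambda_s-3+2s)p+s\right]\frac G{r^2}.
\end{equation}
Substituting $H$ and $G$ gives
\begin{equation}
\frac{\delta U}{2\eta}=-2p\left[\omega^2r^2+\frac{(\lambda+s^2-1)M}{r}\right]-s^2
+\frac{2M^2}{r^2}\left[p(\lambda+s^2-1)+s^2\right].
\end{equation}
The first bracket is the combination which appears in (\ref{R3}). Eliminating it, we obtain
\begin{equation}\label{tidal}
\langle\delta U\rangle=\eta\left\langle-\frac{2\lambda}{3}
+\frac{4M^2}{3r^2}\,\frac{3\lambda^2+(s^2-1)(2\lambda+3s^2)}{4\lambda-3}\right\rangle .
\end{equation}
For general $m$ this is multiplied by $(\lambda-3m^2)/\lambda$. The scalar monopole is not shifted.

The polar electromagnetic modes are the Hodge duals of the axial ones and have the same shift. For polar gravitational modes, equality with the axial tidal shift was established in \cite{GKR} for $\ell=2,3$.

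\section{Quasinormal modes}

Adding (\ref{cs}) and (\ref{tidal}), we arrive at the following result. \emph{To first order in $B^2$ and $\mathcal E$, the quasinormal frequencies of the Preston-Poisson black hole are those of the equation}
\begin{equation}\label{final}
\psi''+\left[\omega^2-f\left(\mu^2+\frac{\lambda+\delta\lambda}{r^2}+\frac{2M(1-s^2)}{r^3}\right)\right]\psi=0,
\end{equation}
\emph{where, with $\eta=\mathcal E-B^2/2$,}
\begin{align}
\mu^2&=c_s\,m^2B^2-\tfrac23\,\eta\,(\lambda-3m^2),\label{mu}\\
\delta\lambda&=\tfrac43\,\eta M^2(\lambda-3m^2)\,
\frac{3\lambda^2+(s^2-1)(2\lambda+3s^2)}{\lambda(4\lambda-3)} .\label{dl}
\end{align}
This holds for every overtone $n$ and every $\ell\ge\max(s,1)$, under the assumptions of Sec.~III. The one exception is the $\eta$ term of the polar gravitational modes with $\ell\ge4$, which we have not derived. Their magnetic term is established for all $\ell$.

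A whole multiplet is thus determined by two Schwarzschild quantities, $\partial\omega/\partial\mu^2$ and $\partial\omega/\partial\lambda$. These are tabulated in \cite{param}. For the fundamental $\ell=2$ gravitational mode they are
\begin{equation}
\frac{\partial\omega}{\partial\mu^2}=(0.49450+0.18529\,i)M,\qquad
\frac{\partial\omega}{\partial\lambda}=\frac{0.048316-0.001208\,i}{M}.
\end{equation}
Here $\delta\lambda=\frac{40}{21}\eta M^2(6-3m^2)$, so that for both parities
\begin{equation}\label{num}
M\,\delta\omega=(0.1648+0.0618\,i)\,m^2B^2M^2+(0.7129+0.3775\,i)\,(m^2-2)\,\eta M^2 .
\end{equation}
In the Ernst background the $m\ne0$ members of this multiplet oscillate faster and live longer. The corresponding scalar coefficient of $m^2B^2M^2$ is $0.3156+0.1082\,i$. A scalar template therefore overestimates the magnetic shift of the dominant gravitational mode by nearly a factor of two.

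Equation (\ref{num}) can be compared with \cite{GKR}, whose tidal amplitude is $-\eta M^2$. For $B=0$ and $m=2$ it gives $M\delta\omega=(1.426+0.755\,i)\eta M^2$. The value obtained there by numerical contour integration is $(1.43+0.75\,i)\eta M^2$.

There is also an independent check of the magnetic term. The Harrison transformation \cite{Harrison} which generates the Ernst solution acts on all axisymmetric solutions, including time-dependent ones. The $m=0$ frequencies should therefore be unchanged at $\eta=0$, as they are in (\ref{mu}).

We finally take the eikonal limit of the shifts, with $n$ and $x=m^2/\lambda$ fixed. Let $\nu=\mu^2M^2/\lambda$. To first order in $\nu$, the potential $V=f(\lambda/r^2+\mu^2)$ has its maximum at $r=3M(1+3\nu)$, where
\begin{equation}
V=\frac{\lambda(1+9\nu)}{27M^2},\qquad-\frac{V''}{2V}=\frac{1-15\nu}{27M^2}.
\end{equation}
Also $\delta\lambda/\lambda\to\eta M^2(1-3x)$. The leading WKB formula then gives
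\begin{align}
\omega={}&\frac{\ell+\frac12}{3\sqrt3M}\left[1+\tfrac92c_s\,xB^2M^2-\tfrac52(1-3x)\,\eta M^2\right]\nonumber\\
&-i\,\frac{n+\frac12}{3\sqrt3M}\left[1-\tfrac{15}2c_s\,xB^2M^2+5(1-3x)\,\eta M^2\right].\label{eik}
\end{align}
For $B=0$ and $x=1$ this reproduces the light-ring results of \cite{CF,GKR}. For $B=0$ and $x\to0$, the coefficients of $\mathcal EM^2$ in the two brackets are $-5/2$ and $5$. The approximation of \cite{KL} gave $-7/4$ and $0$.

The tidal terms in (\ref{eik}) are the same for all spins, but the magnetic terms are not. \emph{At large $\ell$ the magnetic shift of a gravitational mode is one third of the scalar (light-ring) value, and that of an electromagnetic mode is five thirds of it.} Their mean equals the scalar value, as one expects when two families of modes repel each other through mixing. The order of limits matters here, since the expansion is made first and requires $|m|BM\ll1$.

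\section{Conclusions}

We have obtained the order $B^2$ spectrum of the coupled Einstein-Maxwell perturbations of a magnetized black hole. For any subextremal spin it follows from the spectrum of a weakly charged black hole through Eq.~(\ref{main}). Without rotation, the magnetic and tidal effects together reduce to the mass (\ref{mu}) and the angular shift (\ref{dl}). The only numerical inputs to our examples are the published Schwarzschild coefficients of \cite{param}.

The results are coefficients of a perturbative expansion about the Kerr and Schwarzschild resonances, and we have not addressed its convergence. They refer to the ringdown in the region where the external fields are weak. At late times, waves reflected from the distant environment produce other modes \cite{BCP,CF}, so the global stability of these space-times is a separate question. Two cases remain untreated here: the tidal term for a rotating black hole, and the tidal term of the polar gravitational modes with $\ell\ge4$.

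\begin{thebibliography}{99}
\bibitem{PP} B.~Preston and E.~Poisson, Phys. Rev. D {\bf 74}, 064010 (2006).
\bibitem{KL} R.~A.~Konoplya and Y.-C.~Liu, arXiv:1205.5311.
\bibitem{CF} V.~Cardoso and A.~Foschi, arXiv:2106.06551.
\bibitem{GKR} D.~Giataganas, A.~Kehagias and A.~Riotto, arXiv:2608.21797.
\bibitem{Ernst} F.~J.~Ernst, J. Math. Phys. {\bf 17}, 54 (1976); F.~J.~Ernst and W.~J.~Wild, J. Math. Phys. {\bf 17}, 182 (1976).
\bibitem{KF} R.~A.~Konoplya and R.~D.~B.~Fontana, Phys. Lett. B {\bf 659}, 375 (2008).
\bibitem{BCP} R.~Brito, V.~Cardoso and P.~Pani, arXiv:1405.2098.
\bibitem{recent} H.~M.~Siahaan, arXiv:2607.05074; D.~S.~Ferreira and L.~B.~Castro, arXiv:2609.17727.
\bibitem{TR} K.~J.~Taylor and A.~Ritz, arXiv:2406.09314.
\bibitem{Mark} Z.~Mark, H.~Yang, A.~Zimmerman and Y.~Chen, Phys. Rev. D {\bf 91}, 044025 (2015).
\bibitem{KK} G.~W.~Gibbons and K.~Maeda, Nucl. Phys. B {\bf 298}, 741 (1988); F.~Dowker, J.~P.~Gauntlett, G.~W.~Gibbons and G.~T.~Horowitz, Phys. Rev. D {\bf 52}, 6929 (1995).
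\bibitem{BP} R.~Brito and C.~Pacilio, arXiv:1807.09081.
\bibitem{Wald} R.~M.~Wald, Phys. Rev. D {\bf 10}, 1680 (1974).
\bibitem{Leung} P.~T.~Leung, Y.~T.~Liu, W.-M.~Suen, C.~Y.~Tam and K.~Young, Phys. Rev. Lett. {\bf 78}, 2894 (1997).
\bibitem{Carter} B.~Carter, Phys. Rev. Lett. {\bf 26}, 331 (1971).
\bibitem{Kimura} M.~Kimura, arXiv:2001.09613.
\bibitem{RN} V.~Moncrief, Phys. Rev. D {\bf 12}, 1526 (1975); S.~Chandrasekhar, {\it The Mathematical Theory of Black Holes} (Oxford University Press, 1983), Chap.~5; for $\ell=1$ see also H.~Kodama and A.~Ishibashi, Prog. Theor. Phys. {\bf 111}, 29 (2004).
\bibitem{param} V.~Cardoso, M.~Kimura, A.~Maselli, E.~Berti, C.~F.~B.~Macedo and R.~McManus, arXiv:1901.01265.
\bibitem{Geroch} R.~Geroch, J. Math. Phys. {\bf 12}, 918 (1971).
\bibitem{Harrison} B.~K.~Harrison, J. Math. Phys. {\bf 9}, 1744 (1968).
\end{thebibliography}

\end{document}
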